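# Sewing superstring vertices in the pp-wave background and the one-loop mass shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the relation between the fermionic and bosonic Neumann matrices of pp-wave light-cone superstring field theory from the cubic vertex to diagrams with any number of strings and loops. The fermionic matrices, the determinants and the prefactor contractions are all fixed by bosonic data, through one orthogonal matrix indexed by the interaction points. We use this to sum the one-loop two-point amplitude of bosonic states over all intermediate states, for any $\mu$. For two-impurity BMN states the shift at order $\lambda'$ is $\frac{g_2^2\lambda'}{4\pi^2}\bigl(\frac1{12}+\frac{35}{32\pi^2n^2}\bigr)$, the genus-one result of gauge theory. Earlier calculations kept only the impurity-conserving channel. The omitted channels exactly double the contact term.

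## 1 Introduction

Type IIB string theory on the maximally supersymmetric pp-wave is dual to a sector of $\mathcal N=4$ Yang–Mills theory with large R charge $J$ [1]. The couplings are $\lambda'=(\mu\alpha'p^+)^{-2}$ and $g_2=4\pi g_s(\mu\alpha'p^+)^2$. The cubic string vertex was first studied by Spradlin and Volovich [2]. Pankiewicz [3] expressed its fermionic Neumann matrices through the bosonic ones and proved a factorization theorem for the latter, found independently by Schwarz [4]. The prefactor was completed in [5], and the Neumann matrices are now known for all $\mu$ [6, 7, 8].

These results concern a single vertex. The basic test of the duality at string loop level involves two. For a two-impurity state with mode numbers $\pm n$, gauge theory gives the genus-one shift [9]

$$\frac{\delta E}{\mu}=\frac{g_2^2\lambda'}{4\pi^2}\left(\frac1{12}+\frac{35}{32\pi^2n^2}\right).\tag{1.1}$$

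The string calculation has so far been truncated to intermediate states with two oscillators. Agreement was reported in [10], but with an incorrect relative weight of the contact term. With the correct weight the bracket becomes $\frac1{24}+\frac{65}{64\pi^2n^2}$ [11].

Grignani, Orselli, Ramadanovic, Semenoff and Young argued that channels with any number of impurities contribute at order $\lambda'$ [12]. They later matched (1.1) in the truncated theory by using a different vertex and adjusting its normalization [13]. They also observed, without an explanation, that the original vertex reproduces gauge theory if the truncated contact term is doubled. To our knowledge the full sum has not been done.

We first extend the results of [3] to arbitrary light-cone diagrams, in equations (3.6)–(3.8). We then obtain the one-loop amplitude in closed form, and derive (1.1) from the vertex of [2, 5] with no truncation and no rescaling.

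We use the same ingredients as [11, 12]. The quartic supercharge is set to zero, the vertex is normalized by its matrix elements at order $g_2$, and $\mu\to\infty$ is taken at fixed momentum fractions. The short-distance cutoff is removed in the coefficient of $\lambda'$, that is, after $\mu\to\infty$. Sections 3 and 4 are exact. Section 5 is an asymptotic analysis, which uses the exponential decay and elliptic regularity of massive Green functions.

Several ideas are borrowed. Our determinant formula is the analogue, for string diagrams, of the relation between the bosonic and fermionic tau functions of Sato, Miwa and Jimbo [14]. Similar determinant manipulations and differential equations occur for the Ising model [14, 15]. The Clifford form of the prefactor goes back to [16], and colliding interaction points were discussed in [17].

Section 2 reviews the cubic vertex and section 3 treats general diagrams. We compute the one-loop amplitude in section 4 and its large $\mu$ limit in section 5. Section 6 contains our conclusions. Three appendices give details of the algebra.

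## 2 Review of the cubic vertex

We label oscillators by $a=(r,n)$, where $r$ is the string and $n\in\mathbb Z$ the worldsheet momentum. Outgoing strings have $\alpha_r>0$ and incoming strings $\alpha_r<0$. Define diagonal matrices

$$\omega_a=\sqrt{n^2+\mu^2\alpha_r^2},\qquad x_a=\frac{\omega_a+n}{\mu\alpha_r},\qquad y_a=x_a^{1/2},\tag{2.1}$$

with $y_a=i|x_a|^{1/2}$ on incoming strings. We represent a vertex by its coherent-state kernel. Its variables $w^i_a,\xi^A_a$ stand for the oscillators $a^\dagger,b^\dagger$ on outgoing strings and $a,ib$ on incoming ones. The indices $i,A,\dot A$ label $\mathbf 8_v,\mathbf 8_s,\mathbf 8_c$.

The exponential part of the vertex is

$$V=\exp\left(\tfrac12w^{iT}Nw^i+\tfrac12\xi^{AT}Q\xi^A\right).\tag{2.2}$$

For the splitting vertex, $N$ is real, symmetric and invariant under $n\to-n$. It equals $1$ minus twice an orthogonal projector, so $\|N\|\le1$. As shown in appendix A, the results of [3] take the form

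$$xN+Nx=2kk^T,\tag{2.3}$$

$$Q=\tfrac12\left(yNy^{-1}-y^{-1}Ny\right)=yNy^{-1}-y^{-1}kk^Ty^{-1}.\tag{2.4}$$

The vector $k$ is real, and $n\to-n$ maps it to $\tilde k=x^{-1}k$. The joining vertex is the adjoint. It obeys the same equations with the same $N$ and with $x\to-x$, $k\to ik$.

The constituents of the prefactor are

$$\mathcal K^i=k\cdot w^i,\qquad\tilde{\mathcal K}^i=\tilde k\cdot w^i,\qquad\mathcal Y^A=(y^{-1}k)\cdot\xi^A.\tag{2.5}$$

Let $\Pi=\gamma^{1234}$. It acts as $\Pi_A=\pm1$ on spinors and, up to sign, as $\mathrm{diag}(1_4,-1_4)$ on vectors. The free supercharges act on kernels as

$$q_+^{\dot A}=\gamma^i_{A\dot A}\sum y\,(w^i\partial_{\xi^A}+\xi^A\partial_{w^i}),\qquad q_-^{\dot A}=i\gamma^i_{A\dot A}\Pi_A\sum y^{-1}(w^i\partial_{\xi^A}-\xi^A\partial_{w^i}).$$

On level-matched states each squares to $H_2/\mu$. By (2.3) and (2.4), for any polynomial $f(\mathcal Y)$,

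$$q_+^{\dot A}fV=\gamma^i_{A\dot A}\mathcal K^i\,\Gamma_+^Af\,V,\qquad q_-^{\dot A}fV=\gamma^i_{A\dot A}\tilde{\mathcal K}^i\,\Gamma_-^Af\,V,\tag{2.6}$$

where $\Gamma_+^A=\mathcal Y^A+\partial_A$ and $\Gamma_-^A=i\Pi_A(\partial_A-\mathcal Y^A)$.

These operators generate two anticommuting Clifford algebras. The polynomials therefore form $(\mathbf 8_v\oplus\mathbf 8_c)\otimes(\mathbf 8_v\oplus\mathbf 8_c)$, with orthonormal basis $|i,j\rangle$, $|\dot A,j\rangle$, and so on. The constant term of $|i,j\rangle$ is $\Pi^{ij}/4$. Up to phases, the vertex of [2, 5] is

$$H_3=4\nu\,(2\mathcal K^i\tilde{\mathcal K}^j+\delta^{ij})|i,j\rangle V,\qquad q_{3+}^{\dot A}=\frac{8\nu}\mu\tilde{\mathcal K}^j|\dot A,j\rangle V,\qquad q_{3-}^{\dot A}=\frac{8\nu}\mu\mathcal K^i|i,\dot A\rangle V.\tag{2.7}$$

The factor $\nu$ contains the coupling and the normalization. The relative coefficients follow from $\{q_+^{\dot A},q_{3+}^{\dot B}\}+(\dot A\leftrightarrow\dot B)=2\delta^{\dot A\dot B}H_3/\mu$. To check this, use (2.6) with $[q_+^{\dot A},\tilde{\mathcal K}^j]=\gamma^j_{A\dot A}\mathcal Y^A$, $2\mathcal Y=\Gamma_++i\Pi\Gamma_-$ and $\gamma^j\Pi\gamma^j=0$.

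## 3 Neumann matrices of arbitrary diagrams

Consider a diagram with vertices $I=1,\dots,v$. In this section $N$ and $Q$ are the direct sums over the vertices, and $k$ is the matrix with columns $k_I$. Equations (2.3) and (2.4) remain valid.

An internal string of duration $T>0$ and twist $\theta$ contracts the two ends $a,b$ of each mode with

$$P_{ab}=P_{ba}=e^{-\omega_aT/|\alpha_r|+in\theta},\qquad xP=-Px.\tag{3.1}$$

We set $P=0$ on external legs. The fermionic contraction is the antisymmetric matrix $yPy^{-1}$.

We have $\|P\|<1$, the entries of $P$ decay exponentially, and $|k_a|^2\le|x_a|$ by (2.3). Hence all sums and determinants below converge.

### 3.1 The bosonic part

Define

$$R=(1-NP)^{-1},\quad W=PR=W^T,\quad\mathcal N=RN,\quad\kappa=Rk,\quad\tilde\kappa=R\tilde k,\tag{3.2}$$

and the $v\times v$ matrices

$$S=k^TW\tilde k,\qquad G=1+2S.\tag{3.3}$$

Gaussian integration gives the factor $\det(1-NP)^{-1/2}$ for each boson and the Neumann matrix $\mathcal N$. It replaces $\mathcal K_I$ by $\kappa_I\cdot w$ and $\tilde{\mathcal K}_I$ by $\tilde\kappa_I\cdot w$, and contracts the constituents through $W$.

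From (2.3) and (3.1) we have $(1-NP)x=x(1-NP)+2kk^TP$, and likewise with $x\to x^{-1}$, $k\to\tilde k$. Therefore

$$xR=Rx+2\kappa k^TW,\qquad x^{-1}R=Rx^{-1}+2\tilde\kappa\tilde k^TW.\tag{3.4}$$

Apply the first equation to $N$ and to $\tilde k$, and use $k^TWN=(\kappa-k)^T$. This gives

$$x\mathcal N+\mathcal Nx=2\kappa\kappa^T,\qquad x\tilde\kappa=\kappa G.\tag{3.5}$$

Sandwiching the second equation between $k^TP$ and $k$ gives $-S^T=S+2SS^T$, so $GG^T=1$.

Complex conjugation combined with $n\to-n$ fixes $N$ and $P$. It exchanges $k$ and $\tilde k$ at both types of vertex. Thus $\bar S=S^T$, and $G$ is Hermitian.

All of this also holds for $tP$ with $0\le t\le1$. Along this path $G$ is Hermitian and invertible, and it starts at $1$. It is therefore positive, and

$$G=e^{2\Theta},\qquad\Theta^\dagger=\Theta=-\Theta^T.$$

### 3.2 The fermionic part

The matrix $\Theta$ determines everything else. The product of the determinants of the eight bosons and eight fermions is

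$$Z=\frac{\det(1-QyPy^{-1})^4}{\det(1-NP)^4}=(\det\cosh\Theta)^4\ge1.\tag{3.6}$$

The fermionic Neumann matrix of the diagram is

$$\mathcal Q=y^{-1}\left[\tfrac12(x\mathcal N-\mathcal Nx)-\kappa\tanh\Theta\,\kappa^T\right]y^{-1}.\tag{3.7}$$

The fermionic constituents are replaced and contracted according to

$$\mathcal Y_I\to\bigl[y^{-1}\kappa(1+\tanh\Theta)\bigr]_I\cdot\xi,\qquad\langle\mathcal Y_I^A\mathcal Y_J^B\rangle=\delta^{AB}(\tanh\Theta)_{IJ}.\tag{3.8}$$

For one vertex $\Theta=0$, and (3.7) reduces to the result (2.4) of [3]. In general, (3.5) and (3.7) give the factorization theorem

$$(x_a+x_b)\,y_ay_b\,\mathcal Q_{ab}=\kappa_a\bigl[(x_a-x_b)-(x_a+x_b)\tanh\Theta\bigr]\kappa_b^T,$$

where $\kappa_a$ is a row of $\kappa$.

To prove these formulae, note that by (2.4)

$$1-QyPy^{-1}=y\,(1-NP+\tilde kk^TP)\,y^{-1}.$$

The last term has rank at most $v$. The ratio of the two determinants is therefore $\det(1+S)=\det(e^\Theta\cosh\Theta)$. Since $\mathrm{tr}\,\Theta=0$, this gives (3.6). The inequality holds because $\Theta$ is Hermitian.

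The inverse matrix is

$$R_F=y\bigl[R-\tilde\kappa(1+S)^{-1}k^TW\bigr]y^{-1}.$$

Hence $R_Fy^{-1}k=y\tilde\kappa(1+S)^{-1}$, and the contraction of two $\mathcal Y$'s is $S(1+S)^{-1}=\tanh\Theta$. Similarly,

$$\mathcal Q=R_FQ=y\bigl[\mathcal N-\tilde\kappa(1+S)^{-1}\kappa^T\bigr]y^{-1}.$$

Finally, (3.5) gives $x\tilde\kappa(1+S)^{-1}=\kappa(1+\tanh\Theta)$. This yields (3.7) and (3.8).

## 4 The one-loop amplitude

We set $|\alpha_3|=1$, so that $\lambda'=\mu^{-2}$. A string splits at vertex 1 into strings with momentum fractions $r_1=r$ and $r_2=1-r$. These join at vertex 2 after a time $T$. With a cutoff $\varepsilon>0$, the shift of a state $\psi$ of energy $E$ is

$$\delta E(\varepsilon)=\langle\psi|H_3\frac{e^{-\varepsilon(H_2-E)}}{E-H_2}H_3+\frac\mu{16}\sum_{\pm,\dot A}q_{3\pm}^{\dot A}e^{-\varepsilon(H_2-E)}q_{3\pm}^{\dot A}|\psi\rangle.\tag{4.1}$$

As in [12], we write the energy denominator as an integral over $T>\varepsilon$, and impose level matching by averaging over the twists $\theta_1,\theta_2$. For the finitely many intermediate states below $E$, the $T$ integral means the corresponding energy denominator.

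Brackets $\langle\cdots\rangle$ will denote the twist-averaged matrix element of a kernel. The sum over $r$, weighted by $\nu^2$, is written $\int_0^1dr\,\varpi(r)$.

### 4.1 The sum over intermediate states

For two vertices there is one real function $h$, with

$$G=\begin{pmatrix}c&-is\\ is&c\end{pmatrix},\qquad c=\cosh2h,\quad s=\sinh2h.$$

We take bosonic external states and define

$$\Phi=e^{\frac12w^T\mathcal Nw},\quad p_I=\sqrt2\,\kappa_I\cdot w,\quad\tilde p_I=\sqrt2\,\tilde\kappa_I\cdot w,\quad A=2k_1^TWk_2,\quad\tilde A=2\tilde k_1^TW\tilde k_2.$$

From the eight-vectors $p_I,\tilde p_I$ we form

$$m=p_1\cdot p_2,\quad d=\tfrac12(p_2^2-p_1^2),\quad\mathsf X=p_1\cdot\tilde p_1+p_2\cdot\tilde p_2,\quad\mathsf Z=i(p_1\cdot\tilde p_2-p_2\cdot\tilde p_1).$$

The quantities $\tilde m,\tilde d$ are defined in the same way from $\tilde p_I$.

In appendix B we use (3.6) and (3.8) to contract the fermionic polynomials in (2.7). Including the factor $16Z$, the result is

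$$H_3H_3:\ \ s^2c^2\delta^{ii'}\delta^{jj'}+c^2\Pi^{ij}\Pi^{i'j'}-s^2\Pi^{ij'}\Pi^{i'j},\qquad\sum_{\dot A}q_{3+}^{\dot A}q_{3+}^{\dot A}:\ \ \sinh8h\,\delta^{jj'}.\tag{4.2}$$

The traces of the first tensor with $\delta^{ij}$, $\delta^{ii'}$ and $\delta^{ij'}$ are $s^4$, $\cosh8h$ and $c^4$ times a Kronecker delta.

The bosonic contractions are $A$, $\tilde A$ and $G_{IJ}$. The unit matrix in $G$ is supplied by the $\delta^{ij}$ in (2.7). Wick's theorem then gives $\nu^2\mathcal I\Phi$ for the kernel of $H_3e^{-T(H_2-E)}H_3$, where

$$\begin{aligned}\mathcal I={}&\mathcal I_4+cs^4\mathsf X+sc^4\mathsf Z+\cosh8h\,(A\tilde m+\tilde Am+8A\tilde A)+\sinh8h\sinh4h,\\ \mathcal I_4={}&s^2c^2m\tilde m+c^2(p_1\Pi\tilde p_1)(p_2\Pi\tilde p_2)-s^2(p_1\Pi\tilde p_2)(p_2\Pi\tilde p_1).\end{aligned}\tag{4.3}$$

Using $\mathcal K_1^\dagger=-i\mathcal K_2$ and $\tilde{\mathcal K}_1^\dagger=i\tilde{\mathcal K}_2$, the contact term is $\frac{\nu^2}{8\mu}(\mathcal C_++\mathcal C_-)$ at $T=\varepsilon$, with

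$$\mathcal C_+=i\sinh8h\,(8\tilde A+\tilde m)\Phi,\qquad\mathcal C_-=-i\sinh8h\,(8A+m)\Phi.\tag{4.4}$$

These expressions contain every impurity channel.

### 4.2 Total derivatives

Let $\rho_I=\frac\mu2(\tau_I-i\sigma_I)$ be the position of vertex $I$. Each of its legs carries the factor $\exp(x\rho_I+x^{-1}\bar\rho_I)$. By (2.3), $\partial_IN=2k_Ik_I^T$ and $\partial_I\tilde k_I=k_I$, with similar equations for $\bar\partial_I$. Differentiating (3.2) and (3.3) gives

$$\begin{gathered}\partial_I\mathcal N=2\kappa_I\kappa_I^T,\qquad\partial_I\tilde\kappa_J=\kappa_IG_{IJ},\qquad\bar\partial_I\kappa_J=\tilde\kappa_IG_{JI},\\ \partial_1G_{21}=AG_{11},\qquad\bar\partial_2A=G_{12}G_{22}.\end{gathered}\tag{4.5}$$

With $\partial=\frac12(\partial_2-\partial_1)$, these imply

$$\begin{gathered}A=-2i\partial h,\qquad\tilde A=2i\bar\partial h,\qquad\partial\bar\partial h=\tfrac12sc,\qquad\partial\Phi=\tfrac12d\,\Phi,\qquad\bar\partial\Phi=\tfrac12\tilde d\,\Phi,\\ \partial\tilde m=-\bar\partial m=\tfrac i2(s\mathsf X+c\mathsf Z),\qquad\partial\tilde d=\bar\partial d=\tfrac12(c\mathsf X+s\mathsf Z).\end{gathered}\tag{4.6}$$

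Now define

$$\Lambda_+=\bigl[(\cosh8h-1)\tilde d+i\sinh8h\,\tilde m\bigr]\Phi,\qquad\Lambda_-=\bigl[(\cosh8h-1)d-i\sinh8h\,m\bigr]\Phi.\tag{4.7}$$

Using (4.6), we find

$$\begin{aligned}-\frac{\partial(\mathcal C_++\Lambda_+)+\bar\partial(\mathcal C_-+\Lambda_-)}{8\Phi}={}&\tfrac12\partial\bar\partial\cosh8h+\cosh8h\,(A\tilde m+\tilde Am)\\&+\tfrac14\sinh8h\,(s\mathsf X+c\mathsf Z)-s^2c^2(c\mathsf X+s\mathsf Z)\\&-s^2c^2d\tilde d-\tfrac i8\sinh8h\,(d\tilde m-\tilde dm).\end{aligned}$$

The first term equals $8A\tilde A\cosh8h+\sinh8h\sinh4h$, and the second line equals $cs^4\mathsf X+sc^4\mathsf Z$. The first two lines therefore add up to $\mathcal I-\mathcal I_4$. The remainder is purely quartic in the sources:

$$\mathcal B=\mathcal I_4+s^2c^2d\tilde d+\tfrac i8\sinh8h\,(d\tilde m-\tilde dm).\tag{4.8}$$

Between level-matched states of equal energy, and after the twist average, both $\partial$ and $\bar\partial$ act as $\mu^{-1}\partial_T$. The boundary values of $\mathcal C_\pm$ cancel the contact term. Hence, for all $\mu$ and $\varepsilon$,

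$$\boxed{\ \delta E(\varepsilon)=-\int_0^1dr\,\varpi(r)\left[\int_\varepsilon^\infty dT\,\langle\mathcal B\Phi\rangle+\frac1{8\mu}\langle\Lambda_++\Lambda_-\rangle_{T=\varepsilon}\right]\ }\tag{4.9}$$

We call the two parts the bulk and boundary terms. Both vanish on the ground state, as supersymmetry requires. This checks the determinant (3.6), the tensors (4.2) and the weight of the contact term together.

### 4.3 Two-impurity states

Take $\psi=(e\cdot a_n^\dagger)(e\cdot a_{-n}^\dagger)|0\rangle$, where $n\neq0$ and $e$ is a null vector in the first $\mathbb R^4$ with $e\cdot\bar e=1$. This is the $[\mathbf 9,\mathbf 1]$ state studied in [11, 13].

Let $[IJKL]$ be the product of $\kappa_I,\kappa_J,\kappa_K,\kappa_L$ evaluated on the incoming modes $n,-n$ and the outgoing modes $n,-n$, in this order. Let $\Sigma_j$ be the sum of the four such symbols with exactly $j$ entries equal to 2. Appendix C shows that

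$$\langle\mathcal B\Phi\rangle=-\frac{16n^2}{\mu^2}\left\langle\cosh4h\,\bigl([1221]+[2112]\bigr)-\tfrac i4\sinh4h\,(\Sigma_1-\Sigma_3)\right\rangle.\tag{4.10}$$

The power of $P$ counts the oscillators in the intermediate state, so the impurity-conserving channel is the part of order $P^2$. Since $h=O(P)$, at this order both $\Lambda_+$ and $\mathcal C_+$ reduce to $8ih\,\tilde m\Phi$. Likewise $\Lambda_-=\mathcal C_-$. Comparing (4.9) with (4.1), we obtain for every $\mu$

$$\text{truncated bulk term}=\text{truncated }H_3\text{ term}+2\times\text{truncated contact term}.\tag{4.11}$$

This is the combination noticed in [13]. In the truncated theory the boundary term removes one of the two contact terms. We now show that in the full theory it does not contribute at order $\lambda'$.

## 5 The large μ limit

We put $\varepsilon=\eta/\mu$, which damps intermediate states with energy above about $\mu/\eta$. As $\eta\to0$, states with any number of impurities and with mode numbers of any order $\mu$ are included. Our result is

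$$\boxed{\ \lim_{\eta\to0}\lim_{\mu\to\infty}\frac{\delta E(\eta/\mu)}{\mu g_2^2\lambda'}=\frac1{4\pi^2}\left(\frac1{12}+\frac{35}{32\pi^2n^2}\right)\ }\tag{5.1}$$

Up to exponentially small corrections, the explicit Neumann matrices [6, 7] give

$$k_a^2=\frac{|x_a|}{4\pi\omega_a}\times\begin{cases}1&\text{on strings 1 and 2},\\4\sin^2\pi nr&\text{on string 3}.\end{cases}\tag{5.2}$$

By (2.7), the matrix element of $H_3$ from $\psi$ to the state with modes $\pm l\ne0$ on string 1 has modulus $4\nu\sin^2(\pi nr)/(\pi^2\mu^2r)$. Its gauge theory value is [18]

$$\frac{g_2}{\pi^2\mu}\sqrt{\frac{1-r}{Jr}}\,\sin^2\pi nr.$$

The sum over unordered pairs of strings is $\frac J2\int dr$, so

$$\varpi(r)=\tfrac1{32}g_2^2\mu^2r(1-r).\tag{5.3}$$

This is the normalization used in [11].

### 5.1 The bulk term

For $T\ge\eta/\mu$ we have $\|P\|\le e^{-\mu T}\le e^{-\eta}$, so the series for $R$ converges uniformly in $\mu$. The constants in the following estimates depend on $\eta$ and $r$.

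By (2.3) and (5.2), the elements of $N$ between intermediate modes are $O((\omega_a\omega_b)^{-1/2})$. Those between an external mode and an intermediate mode $l$ are $O(1/(1+|l|))$ for $|l|\lesssim\mu$, and larger $l$ are cut off by $P$. It follows that $h=O(e^{-\mu T})$, and that each external factor $\kappa$ is $O(\mu^{-1/2}\log\mu)$.

The terms of (4.10) with four or more propagators are then $O(\mu^{-4}\log^4\mu\;e^{-\mu T})$. They contribute $O(\mu^{-3}\log^4\mu)$ to $\delta E$, whereas (5.1) is of order $\mu^{-1}$.

Among the terms with two propagators, those containing $\sinh4h$ carry an additional $k^2\sim1/\mu$. The leading term is

$$[1221]=-k_n^2\Bigl(\sum_bN_{-n,b}\,k_bP_b\Bigr)^2e^{ET},$$

together with its image $[2112]$ under $n\to-n$. For mode $l$ on string $j$,

$$N_{-n,b}\,k_b\to\frac{k_{-n}}{2\pi(l+r_jn)}.$$

The twist average pairs $l$ with $-l$ on one string, or pairs the two zero modes on different strings. The energy difference is $(l^2/r_j^2-n^2)/\mu$. After the $T$ integral the summand falls like $l^{-4}$, so the limit can be taken term by term. We obtain

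$$\frac{\delta E_{\rm bulk}}{\mu g_2^2\lambda'}\to\frac{n^2}{4\pi^4}\int_0^1dr\,r(1-r)\sin^4(\pi nr)\left[\sum_{j=1}^2\sum_{l\in\mathbb Z}\frac{r_j^2}{(l^2-r_j^2n^2)^2}+\frac2{r(1-r)n^4}\right].\tag{5.4}$$

The zeros of the sine cancel the poles. Now use the symmetry $r\to1-r$ and

$$\sum_l\frac1{(l^2-z^2)^2}=\frac{\pi^2}{2z^2\sin^2\pi z}+\frac{\pi\cot\pi z}{2z^3}.$$

The integral in (5.4) becomes

$$\frac{\pi^2}{n^2}\left(\frac1{12}+\frac1{4\pi^2n^2}\right)+\frac3{32n^4}+\frac3{4n^4}=\frac{\pi^2}{n^2}\left(\frac1{12}+\frac{35}{32\pi^2n^2}\right).$$

Thus the bulk term gives the right side of (5.1) for every $\eta$.

As a check, the truncated $H_3$ and contact terms are $\frac{15}{16\pi^2n^2}$ and $\frac1{24}+\frac5{64\pi^2n^2}$, in units of $\mu g_2^2\lambda'/4\pi^2$ [11, 13]. Equation (4.11) then gives the same answer.

### 5.2 The boundary term

It remains to show that the boundary term vanishes as $\eta\to0$. We treat $\Lambda_-$; the term $\Lambda_+$ is its mirror image.

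The constituents $\mathcal K_I,\tilde{\mathcal K}_I$ are the derivatives of the transverse field at the interaction point with respect to $(\rho-\rho_I)^{1/2}$ and its conjugate [19, 3]. Their normalization is the same at every vertex, because the first equation in (4.5) is Hadamard's formula for moving a conical point.

Let $z$ be a regular coordinate on the diagram. Let $\phi_a$ be the solution of $\partial_\rho\partial_{\bar\rho}\phi=\phi$ associated with the external leg $a$, and let $\mathcal G$ be the Green function. With $\ell_I=\rho''(z_I)^{1/2}$, we have up to fixed constants

$$\kappa_{I,a}\propto\frac{\partial_z\phi_a(z_I)}{\ell_I},\qquad\tilde\kappa_{I,a}\propto\frac{\partial_{\bar z}\phi_a(z_I)}{\bar\ell_I},\qquad G_{21}\propto\frac{\partial_z\partial_{\bar z'}\mathcal G(z_2,z_1)}{\ell_2\bar\ell_1}.\tag{5.5}$$

*Reduction to three strands.* The function $\Lambda_-$ vanishes with $h$, and $h$ decays exponentially when the interaction points are farther apart than $1/\mu$. At $T=\eta/\mu$, at least one twist must therefore be $O(1/\mu)$.

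The region where both are small has measure $O(\mu^{-2})$. By the estimates of section 5.1 it contributes $O(\mu^{-2}\log^2\mu)$ to $\delta E$, and drops out of (5.1).

In the remaining region, three distant points of the incoming string meet and are reconnected. Two external legs enter $\Phi$, which tends to the overlap of their wavefunctions after the reconnection. The other two legs become zero-momentum waves on the three strands.

The local geometry is

$$\rho(z)=\tfrac13z^3-uz,\qquad u=\delta^2,\tag{5.6}$$

with interaction points $z=\pm\delta$ and separation $\rho_2-\rho_1=\frac43\delta^3$. The three rays $\mathrm{Re}\,\delta^3=0$ divide the $u$ plane into three sectors. These are the three diagrams with the same triple of points, distinguished by the pair that interacts first.

The three diagrams have equal weight. Indeed, by (5.3), $\varpi\,dr\,d\theta_1d\theta_2$ is the uniform measure on the lengths involved.

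For each triple, the boundary term is therefore proportional to

$$\int_{\Gamma_\eta}\Lambda_-\,d(\rho_2-\rho_1).\tag{5.7}$$

Here $\Gamma_\eta$ consists of the three curves $T=\eta/\mu$, one in each sector, each oriented as the boundary of $T>\eta/\mu$.

By (5.5), the one-form in (5.7) is defined and smooth on the whole punctured $u$ plane. It does not depend on the signs of the $\ell_I$, since changing one of them reverses both $h$ and $m$. It does not depend on the labelling of the vertices, since exchanging them reverses $h$, $d$ and $\rho_2-\rho_1$. It decays exponentially along the rays.

*Behaviour at the collision.* Let $\check p_I$ be $\tilde p_I$ with $w_a$ replaced by $x_aw_a$. By (3.5), $\check p_1\pm i\check p_2=e^{\pm2h}(p_1\pm ip_2)$. Hence

$$\Lambda_-=\frac14\sum_\pm\left[(p_1\pm ip_2)^2-e^{\pm4h}(\check p_1\pm i\check p_2)^2\right]\Phi.\tag{5.8}$$

In the coordinate $z$ the field equation is $\partial_z\partial_{\bar z}\phi=|z^2-u|^2\phi$. Outside a compact set, a change of $u$ is a change of coordinates, and the massive operator is invertible. The functions $\phi_a$ are therefore smooth in $z$ and $u$, including at $u=0$.

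The same is true of $\mathcal G$ after subtracting its singular part, which is a multiple of $I_0(2|\rho(z)-\rho(z')|)\log|z-z'|$. This part does not contribute to (5.5). Every term of its mixed derivative contains $d\rho/dz$ or its conjugate at an interaction point, where it vanishes.

Since $\rho''(\pm\delta)=\pm2\delta$, equation (5.5) gives

$$p_I=O(|\delta|^{-1/2}),\qquad(\check p_1\pm i\check p_2)^2=\frac{b_\pm+O(|u|)}{\bar\delta},\qquad\sinh2h=\frac{g+O(|u|)}{|\delta|},$$

with constants $b_\pm$ and $g$. Terms odd in $\delta$ are absent from the numerators. The combinations $\check p_1\pm i\check p_2$ are the even and odd parts under $\delta\to-\delta$, and $\sinh2h$ is real and is invariant when the labels are exchanged and the sign of one $\ell_I$ is reversed.

Substituting into (5.8), we find $\Lambda_-=B/(\delta\bar\delta^2)+O(|\delta|^{-1})$ for a constant $B$. Therefore

$$\Lambda_-\,d(\rho_2-\rho_1)=2B\,\frac{du}{\bar u}+O(1)\,|du|.\tag{5.9}$$

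Multiply the singular term by a smooth cutoff that depends only on $|u|$ and equals one near the origin. The rotation $u\to e^{2\pi i/3}u$ preserves $\Gamma_\eta$ and multiplies $du/\bar u$ by $e^{4\pi i/3}$. The integral of this term is thus zero for every $\eta$.

The rest of the one-form is bounded, continuous for $u\neq0$, and exponentially small at infinity. As $\eta\to0$, the contour runs along each ray twice in opposite directions. By dominated convergence, (5.7) tends to zero. This completes the derivation of (5.1).

The cancellation needs the full function $\cosh8h$, which grows like $|\rho_2-\rho_1|^{-4/3}$ at the collision. The truncated amplitude is not a function of the worldsheet alone, and does not continue across the rays. This is why its boundary term survives.

## 6 Conclusions

We have expressed the fermionic Neumann matrices, the determinants and the prefactor contractions of every pp-wave light-cone diagram through bosonic data. At one loop this gives the exact formula (4.9) for bosonic states. Its large $\mu$ limit has no term of order $\sqrt{\lambda'}$, and at order $\lambda'$ it agrees with gauge theory. The higher impurity channels together contribute exactly one further copy of the truncated contact term.

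According to [13], the combination (4.11) also matches gauge theory at order $\lambda'^2$ and has no $\lambda'^{3/2}$ term. We have not established this for the full amplitude, nor shown that the cutoff can be removed at finite $\mu$. Both questions require control of the regions where the two twists are small together or an intermediate string is very short.

## A The cubic vertex in the momentum basis

Let $\alpha=\alpha_1\alpha_2\alpha_3$, $E_a=\omega_a/\alpha_r$ and $U_a=(x_a-1)/(x_a+1)$. For positive mode numbers, the factorization theorem of [3, 4] reads

$$\bar N_{ab}=\frac{f_af_b}{E_a+E_b},\qquad f_a=\left(\frac{-\alpha\,\omega_a}{1-4\mu\alpha K}\right)^{1/2}(E_a+\mu)\,\bar N^r_n,$$

with $K$ and $\bar N^r_n$ as defined in [3]. The sine modes have $\bar N_{-a,-b}=-U_aU_b\bar N_{ab}$. In the momentum basis, therefore, $N_{ab}=\frac12(1+U_aU_b)\bar N_{|a||b|}$. The identities

$$1+U_aU_b=\frac{2(1+x_ax_b)}{(1+x_a)(1+x_b)},\qquad E_a+E_b=\frac\mu2(x_a+x_b)\frac{1+x_ax_b}{x_ax_b}$$

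give (2.3), with

$$k_a=\frac{1+x_a}2\left(\frac{-\alpha\mu\,\omega_a}{1-4\mu\alpha K}\right)^{1/2}\bar N^r_{|n|}.$$

The zero-mode elements in [3] also obey (2.3), with $k_{0(3)}=0$ and

$$k_{0(s)}=-\epsilon^{st}\alpha_t\bigl[-\alpha_s(1-4\mu\alpha K)/\alpha\bigr]^{1/2},\qquad s=1,2.$$

Passing from the three-string ket to an operator only reverses the sign of $w$ on string 3.

For the fermions we use the solution built on the pp-wave vacuum, given in appendix C of [3] following [20]. Its complete vertex is equivalent to that of the $SO(8)$ formulation [5]. Its matrix is

$$\bar Q_{ab}=\frac{(x_a-1)\,x_b}{(x_b+1)|x_ax_b|^{1/2}}\,\bar N_{ab},\qquad\text{so}\qquad\bar Q_{ab}-\bar Q_{ba}=\frac{(x_a-x_b)N_{ab}}{|x_ax_b|^{1/2}}.$$

This is (2.4) up to phases of the oscillators.

Our phases can be checked directly. The fermionic overlap conditions are the commutators of the bosonic ones with $q_\pm$. The bosonic ones commute with $\mathcal K$ and $\tilde{\mathcal K}$ [3]. By (2.6) with $f=1$, the kernel (2.2) satisfies both sets of conditions.

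## B Contraction of the prefactors

For the one-loop diagram $\mathcal Y_1^\dagger=-i\mathcal Y_2$, so (3.8) gives $\langle\mathcal Y_1^\dagger\mathcal Y_1\rangle=\tanh h$. Contracting two polynomials therefore inserts $(\tanh h)^{\rm degree}$ between them. Including $Z=\cosh^8h$, this operator is

$$\prod_{A=1}^8\tfrac12\left(e^h+ie^{-h}\Pi_A\Gamma_+^A\Gamma_-^A\right).$$

Only subsets $M\subset\{1,\dots,8\}$ of even size contribute to (4.2). Each gives $2^{-8}e^{(8-2|M|)h}\,\Gamma^M\otimes\Pi\Gamma^M\Pi$.

On $\mathbf 8_v$, the matrices $\Gamma^M$ are as follows, up to signs that cancel between the two factors. For $|M|=0$ or $8$ they are the identity. For $|M|=2$, and again for $|M|=6$, they form an orthogonal basis of antisymmetric matrices. For $|M|=4$ they form an orthogonal basis of symmetric traceless matrices, each taken twice. All have squared norm 8.

By completeness, 16 times the matrix element is

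$$\tfrac18(\cosh8h-1)\delta^{ii'}\delta^{jj'}+\tfrac12(1+\cosh4h)\Pi^{ij}\Pi^{i'j'}+\tfrac12(1-\cosh4h)\Pi^{ij'}\Pi^{i'j}.$$

This is the first tensor in (4.2). In the trace over $\dot A$ only $|M|=0$ and $8$ survive. They have opposite signs and give $\sinh8h\,\delta^{jj'}$.

## C The two-impurity matrix element

Let $\hat p_I$ be $p_I$ with $w_a$ replaced by $w_a/x_a$. Define $\hat m,\hat d$ accordingly, and put $M_{IJ}=p_I\cdot\hat p_J$. By (3.5), $\tilde p=\hat pG$, so

$$\tilde d=\cosh4h\,\hat d-i\sinh4h\,\hat m,\qquad\tilde m=\cosh4h\,\hat m+i\sinh4h\,\hat d.$$

On our polarizations $\Pi$ may be replaced by 1. Then (4.8) becomes

$$\mathcal B=\cosh4h\,M_{11}M_{22}-\tfrac i4\sinh4h\left[2(M_{11}M_{21}-M_{12}M_{22})+m\hat d-d\hat m\right].$$

Since $e$ is null, scalar products pair an incoming leg $a$ with an outgoing leg $b$. Such a pair contributes $2(\kappa_{I,a}\kappa_{J,b}/x_b+\kappa_{J,a}\kappa_{I,b}/x_a)$ to $M_{IJ}$.

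The incoming legs have $x=-\zeta^{\pm1}$ and the outgoing legs have $x=\zeta^{\pm1}$, where $D=\zeta-\zeta^{-1}=2n/\mu$. Put

$$\Sigma'=[1211]+[1112]-[2122]-[2221],\qquad\Sigma''=[2212]+[1222]-[1121]-[2111].$$

The coefficients of the product of the four sources are

$$\begin{aligned}M_{11}M_{22}&:\ -4D^2\bigl([1221]+[2112]\bigr),\\M_{11}M_{21}-M_{12}M_{22}&:\ 4D\,(\zeta^{-1}\Sigma'+\zeta\Sigma''),\\m\hat d-d\hat m&:\ -4D\,(\zeta+\zeta^{-1})(\Sigma'+\Sigma'').\end{aligned}$$

The square bracket in $\mathcal B$ is therefore $-4D^2(\Sigma'-\Sigma'')$. Since $\Sigma'-\Sigma''=\Sigma_1-\Sigma_3$, we obtain (4.10).
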